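\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PT}{\textsf{P}}

\title{The complexity of finding coset-generating polymorphisms\\ for arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky and Wei\ss{} showed that it is \NP-complete to decide whether a finite structure has a polymorphism $(x,y,z)\mapsto xy^{-1}z$ for some group on its domain. We determine which groups make this problem hard. Apart from the cyclic groups of order $p$ or $p^2$ and the dihedral groups of order $2p$, for $p$ prime, every sufficiently large finite group $G$ can be used to encode a given instance of 3SAT. For the three excluded families we give polynomial-time algorithms.

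Unless $G$ is cyclic of order $2p$, the negative instances of our reduction have no coset-generating polymorphism for any group. In particular, the metaproblem for abelian heaps is \NP-complete, which answers a question of Bodirsky and Wei\ss, and the promise metaproblem for abelian heaps and arbitrary heaps is \NP-hard.
\end{abstract}

\section{Introduction}

By the dichotomy theorem of Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}, the complexity of the constraint satisfaction problem (CSP) of a finite structure is governed by its polymorphisms. The \emph{metaproblem} for a type of polymorphism asks whether a given structure has one. A classical source of tractable CSPs is the operation $(x,y,z)\mapsto xy^{-1}z$ of a group, which is called \emph{coset-generating}, or a \emph{heap}, and whose invariant relations are the cosets~\cite{FV}. If the domain of $\fB$ carries a group isomorphic to $G$ whose heap is a polymorphism of $\fB$, we call $\fB$ a \emph{$G$-coset structure}.

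Chen and Larose~\cite[Section~8]{CL} asked for the complexity of the metaproblem for heaps, both in general and for restricted classes of groups. Bodirsky and Wei\ss~\cite{BW} proved that the general problem is \NP-complete. Their proof uses domains of size $4p$ and the dihedral group of that order, and they leave the abelian case open. They also show that structures with an abelian heap polymorphism can be distinguished in polynomial time from structures without a Maltsev polymorphism. A polynomial-time test for Maltsev polymorphisms has since been announced by Deli\'c and Syed~\cite{DS}; we do not use it.

In this article we treat all finite groups. Write $C_n$ and $D_n$ for the cyclic and the dihedral group of order $n$. Call a group \emph{exceptional} if it is $C_p$ or $C_{p^2}$ for a prime $p$, or $D_{2p}$ for an odd prime $p$. Groups are given to algorithms by their multiplication tables.

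\begin{theorem}\label{thm:hard}
There are a constant $c$ and a polynomial-time algorithm with the following behaviour. Given a 3SAT instance $\Phi$ of size $|\Phi|\ge2$ and a non-exceptional group $G$ with $|G|\ge|\Phi|^c$, it computes a structure $\fB$ with $|G|$ elements and relations of arity at most four such that:
\begin{enumerate}
\item if $\Phi$ is satisfiable, then $\fB$ is a $G$-coset structure;
\item if $\Phi$ is unsatisfiable, then $\fB$ has no abelian heap polymorphism, and it has no heap polymorphism at all unless $G\cong C_{2p}$ for a prime $p$.
\end{enumerate}
\end{theorem}

Unless $\PT=\NP$, none of the exceptions in this theorem can be removed.

\begin{theorem}\label{thm:easy}
The following problem is in \PT:
\begin{center}
\begin{tabular}{ll}
\textup{\textbf{Input:}} & A finite structure $\fB$ and an exceptional group $G$.\\
\textup{\textbf{Question:}} & Is $\fB$ a $G$-coset structure?
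\end{tabular}
\end{center}
So is the metaproblem for heaps on domains of size $2p$, for $p$ prime.
\end{theorem}

For a class $\cK$ of finite groups, let $\mathrm{Meta}(\cK)$ ask whether $\fB$ is a $G$-coset structure for some $G\in\cK$. Call $G\in\cK$ \emph{easy in $\cK$} if $G$ is exceptional, or if $G\cong C_{2p}$ and $D_{2p}\in\cK$ for an odd prime $p$. The two theorems immediately give the following answer to the question of Chen and Larose.

\begin{corollary}\label{cor:classes}
$\mathrm{Meta}(\cK)$ is \NP-hard if, given $t$ in unary, one can compute in polynomial time a member of $\cK$ of order at least $t$ that is not easy in $\cK$. It is in \PT{} if all but finitely many members of $\cK$ are easy in $\cK$ and membership in $\cK$ is decidable in polynomial time.
\end{corollary}

For instance, the problem is \NP-hard for cyclic groups, for cyclic $2$-groups, for simple groups, and for every class that contains all direct powers of a non-trivial group. Taking $G=C_2^d$ settles the open problem of~\cite{BW}.

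\begin{corollary}
The metaproblem for abelian heaps is \NP-complete. It is even \NP-hard to distinguish structures with an abelian heap polymorphism from structures with no heap polymorphism.
\end{corollary}

The theorems also determine the hard domain sizes, because every composite number is the order of a non-exceptional abelian group. The metaproblem for heaps is in \PT{} on the sizes $p$ and $2p$, and every other sufficiently large size can be used to encode $\Phi$. For abelian heaps, the problem is in \PT{} on prime sizes, and every sufficiently large composite size can be used.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:links} we introduce a gadget that forces a partial map to extend to an isomorphism of heaps. Section~\ref{sec:red} contains four reductions, each of which needs a certain subgroup of $G$; the one for dihedral $2$-groups is adapted from~\cite{BW}. In Section~\ref{sec:groups} we show, without the classification of finite simple groups, that one of these subgroups always exists. Theorem~\ref{thm:easy} is proved in Section~\ref{sec:easy}, with the case of $C_{p^2}$ deferred to the appendix. Section~\ref{sec:open} lists open problems.

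\section{Structures, Heaps, Labellings}\label{sec:prelim}

As in~\cite{BW}, the signature is part of the input and relations are given as lists of tuples. We ignore empty relations. A relation is preserved by the heap $m(x,y,z)=xy^{-1}z$ of $G$ if and only if it is a coset of a subgroup of a power of $G$ (see~\cite[Section~6]{BW}); we simply call it a \emph{coset}. A \emph{labelling} of $\fB$ is a bijection from its domain $B$ to $G$. It is a \emph{solution} if it turns all relations into cosets.

We use the following standard facts freely. Projections of cosets are cosets. Every coset is itself a heap, in which any element can be chosen as the identity. Homomorphisms of heaps are called \emph{affine} maps, and a map between cosets is affine if and only if its graph is a coset. An equivalence relation on a coset is a coset if and only if its classes are the cosets of a normal subgroup. A coset properly contained in another has at most half its size.

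To \emph{pin} a set $Y$ as an abelian group $A$ means to identify $Y$ with $A$ and to add the relation $\{(x,y,z,x-y+z)\mid x,y,z\in Y\}$. A heap $m$ preserves this relation if and only if it agrees with $x-y+z$ on $Y$. For the non-obvious direction, apply $m$ to $(x,y,y,x)$, $(y,y,y,y)$ and $(y,y,z,z)$.

We reduce from four \NP-complete problems:
\begin{itemize}
\item $3$-edge-colourability of cubic graphs~\cite{Holyer};
\item \emph{bin packing}: can positive integers $\ell_1,\ell_2,\dots$, given in unary and with sum $n\beta$, be divided into $n$ parts of sum $\beta$? This contains 3-\textsc{Partition}~\cite{GJ};
\item positive not-all-equal 3SAT~\cite{Schaefer};
\item can a given graph be made bipartite by deleting a matching? See~\cite{CGJ} or the appendix of~\cite{BW}.
\end{itemize}

\section{Links}\label{sec:links}

A group $S$ with an abelian subgroup $A$ is a \emph{carrier} if
\begin{itemize}
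\item[(a)] $S=A\rtimes C$ with $|A|\ge7$ and $|C|\ge3$, where the action may be trivial; or
\item[(b)] $S=C_2\times C_{re|A|}$ and $A$ is cyclic, where $(r,e,|A|)$ is $(2,2,8)$, $(3,1,9)$, $(5,1,25)$, or $(r,1,r)$ for a prime $r\ge7$.
\end{itemize}

\begin{lemma}\label{lem:link}
Let $(S,A)$ be a carrier with $S\le G$. Let $Y,Y'$ be equal or disjoint sets of size $|A|$, and let $\varphi$ be a partial injection from $Y$ to $Y'$ that is defined on more than half of $Y$. One can construct in polynomial time a set $X$ of $|S|$ new points and relations of arity at most four on $X\cup Y\cup Y'$, the \emph{link along $\varphi$}, with the following properties.
\begin{enumerate}
\item Suppose that $Y$ and $Y'$ are labelled by left cosets of $A$ and that $\varphi$ extends to an affine bijection. Then $X$ can be labelled by any given left coset of $S$ so that all the relations become cosets.
\item If a heap preserves the relations, then $Y$ and $Y'$ are cosets. If moreover $Y$ is abelian, then $\varphi$ extends to an affine bijection $Y\to Y'$.
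\end{enumerate}
If $|A|$ is prime, one of the relations is a bijection between $Y$ and a subset of $X$. All of this also holds for $S=C_p\times C_2$ and $A=C_p$ with $p$ an odd prime, provided that (2) is restricted to abelian heaps.
\end{lemma}

\begin{proof}
\emph{Type (a).} Let $C=\{c_1,\dots,c_k\}$. The set $X$ consists of the \emph{rows} $Y\times\{i\}$ for $i<k$ and $Y'\times\{k\}$. The relations are the equivalence relation whose classes are the rows, the bijections $y\mapsto(y,i)$ from $Y$ or $Y'$ to each row, and, for every $y$ in the domain of $\varphi$, the unary \emph{column}
\[ \{(y,1),\dots,(y,k-1),(\varphi(y),k)\}. \]

For (1), let $\bar\varphi$ be the extension, let $\psi\colon Y\to A$ be an affine bijection, and let $gS$ be the given coset. Label $(y,i)$ by $g\psi(y)c_i$ for $i<k$, and $(\bar\varphi(y),k)$ by $g\psi(y)c_k$. The rows become cosets of $A$, the columns become cosets of $C$, and the bijections become affine.

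For (2), regard $X$ as a group. The rows are the cosets of a normal subgroup $N$, which is abelian because $Y$ is. Each column is the image of an affine section $X/N\to X$. Fix one such section $s_0$. For $u\colon X/N\to N$, the section $us_0$ is affine if and only if
\[ u(xy^{-1}z)=u(x)\cdot{}^{xy^{-1}}\!\big(u(y)^{-1}u(z)\big) \]
for all $x,y,z$, where the exponent denotes conjugation. Since $N$ is abelian, these maps $u$ form a group. Hence the affine sections are closed under the pointwise heap operation.

Consider the affine sections whose image has the form $\{(y,1),\dots,(y,k-1),(y',k)\}$. They are also closed under the heap operation, so the pairs $(y,y')$ form a coset. Two of these images with the same $y$ share $k-1>k/2$ points and are therefore equal. Thus the pairs form the graph of an affine map that extends $\varphi$. Its domain and image are cosets containing more than half of $Y$ and of $Y'$, so it is a bijection $Y\to Y'$.

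For $S=C_p\times C_2$ we use the same relations with $k=2$. If the heap is abelian, then $X$ has a unique involution, and translation by it extends $\varphi$.

\emph{Type (b).} Let $S_0\cong C_2\times C_{e|A|}$ be a subgroup of index $r$ in $S$. Partition $X$ into $r$ classes of size $|S_0|$ and add this equivalence relation. Pin the first class as $S_0$. Let the second class be the disjoint union of $R=Y\times\{1,\dots,e\}$ and $R'=Y'\times\{1,\dots,e\}$. Add the graphs of the projections $R\to Y$ and $R'\to Y'$. For every $y$ in the domain of $\varphi$, add the column consisting of $(y,1)\in R$ and $(\varphi(y),1)\in R'$.

For (1), label the classes by cosets of $S_0$, and label $R$ by a coset of $C_{e|A|}$ so that $R\to Y$ is affine. If $(y,i)\in R$ has label $g$, give $(\bar\varphi(y),i)\in R'$ the label $gc$, where $c$ generates the factor $C_2$.

For (2), the second class is a coset of the same subgroup as the first, so we may identify it with $S_0$. Then $R$ and $R'$ are the cosets of a subgroup $H$ of index two, and each column is a coset of an involution outside $H$. If $e=1$, the involution is unique, and translation by it extends $\varphi$. If $e=2$, then $H$ misses one of the three involutions of $S_0$, so it contains exactly one, say $z$. The fibres of both projections are then the cosets of $\langle z\rangle$. The two involutions outside $H$ differ by $z$. They therefore induce the same affine bijection $Y\to Y'$, and it extends $\varphi$.
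\end{proof}

\section{NP-Hardness of Detecting Heap Polymorphisms}\label{sec:red}

Given $\Phi$, compute equivalent instances of the four problems from Section~\ref{sec:prelim}. Let $t$ be the square of their total size, multiplied by a sufficiently large absolute constant. A structure \emph{encodes $\Phi$ over $G$} if it has $|G|$ elements and arity at most four, is a $G$-coset structure when $\Phi$ is satisfiable, and has no heap polymorphism otherwise. All constructions below take polynomial time. We tacitly pad them to $|G|$ elements with points that occur in no relation.

\subsection{Carriers}

\begin{proposition}\label{prop:colour}
If $G$ contains a carrier $(S,A)$ of index at least $t$, then $\Phi$ can be encoded over $G$.
\end{proposition}

\begin{proof}
We reduce from $3$-edge-colourability. Fix a three-element set $T\subseteq A$. Since $|A|\ge7$, the set $A\setminus T$ contains more than half of $A$. Pin a set $Y_0$ as $A$. For each vertex $v$, let $Y_v$ consist of a copy of $A\setminus T$ and a point $(v,f)$ for each of the three edges $f$ at $v$. Add
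\begin{itemize}
\item for each vertex $v$, a link from $Y_0$ to $Y_v$ along the identity of $A\setminus T$;
\item for each edge $f=uv$, a link from $Y_u$ to $Y_v$ along the identity of $A\setminus T$ extended by $(u,f)\mapsto(v,f)$.
\end{itemize}

A proper edge-colouring with colours in $T$ identifies every $Y_v$ with $A$ so that all these partial maps extend to the identity. Place $Y_0$, the sets $Y_v$ and the links in distinct left cosets of $S$. Lemma~\ref{lem:link}(1) then gives a solution.

Conversely, suppose that there is a heap polymorphism. By Lemma~\ref{lem:link}(2) there are affine bijections $\theta_v\colon Y_v\to A$ that fix $A\setminus T$. In particular every $Y_v$ is abelian. For $f=uv$, the affine bijection given by the link of $f$ agrees with $\theta_v^{-1}\theta_u$ on more than half of $Y_u$, and hence everywhere. So $\theta_u(u,f)=\theta_v(v,f)$, and these values form a proper edge-colouring.
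\end{proof}

The next reduction needs only one link, so it also applies when $S=G$.

\begin{proposition}\label{prop:prime}
If $G$ contains a carrier $(S,A)$ in which $|A|=p\ge t$ is prime, then $\Phi$ can be encoded over $G$. The same holds for $G=C_{2p}$ with $p\ge t$ if only abelian heaps are to be excluded.
\end{proposition}

\begin{proof}
We reduce from bin packing. On $\F_p$ let $s(x)=-1-x$ and $[x]=\{x,s(x)\}$. Put $h=(p-1)/2$, the fixed point of $s$. Each class $[x]$ has a unique \emph{index}, its representative in $\{0,\dots,h\}$. Doubling maps $x$ into $[2x]$ and $s(x)$ into $[2x+1]$.

The \emph{ladder} at $y$ consists of the $2\beta+1$ classes
\[ [y],\ [y/2],\ [y+1],\ [(y+1)/2],\ \dots,\ [(y+\beta-1)/2],\ [y+\beta], \]
with division in $\F_p$. Let $L$ be the union of the $n$ ladders at $y=\lceil 2p/7\rceil+i(\beta+1)$ for $0\le i<n$, and let $U=\F_p\setminus L$. We compute indices up to an error $O(n\beta)$, which is negligible compared with $p$. The class $[y+j]$ has index $2p/7$, and doubling sends it to indices near $3p/7$. The class $[(y+j)/2]$ has index $p/7$ if the integer $y+j$ is even and $5p/14$ if it is odd, and doubling sends it into $[y+j]$ and $[y+j+1]$. Hence all listed classes are distinct, and:
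\begin{itemize}
\item[(I)] the connected components of $L$ under $s$ and doubling are the ladders;
\item[(II)] if the class of index $x\ge1$ lies in $U$, then so does the class of index $\lfloor x/2\rfloor$.
\end{itemize}
For (II), note that a class in $L$ of index $x'\le h/2$ has $x'$ near $p/7$, so $[2x']$ and $[2x'+1]$ lie in $L$.

We define a set $Y\supseteq U$ of size $p$ with an involution $\sigma$ and a partial injection $\varphi$. On $U$ let $\sigma=s$, and let $\varphi(x)=2x$ whenever $x,2x\in U$. For each item $\ell$ add a \emph{piece} with points $u_j,u_j',w_j,w_j'$ for $0\le j<\ell$. Here $\sigma$ swaps primed and unprimed points, $\varphi(u_j)=w_j$, and $\varphi(u'_j)=w'_{j+1}$ for $j<\ell-1$. Finally add $n$ further pairs swapped by $\sigma$. In total we have added $|L|$ points, and $\varphi$ is defined on more than half of $Y$.

The structure consists of the graph of $\sigma$ and a link from $Y$ to itself along $\varphi$. We identify $Y$ with its copy inside the link, so that only $|S|$ points are used. By Lemma~\ref{lem:link}, it suffices to show that the items can be packed if and only if some bijection $\lambda\colon Y\to\F_p$ makes $\sigma$ affine and $\varphi$ the restriction of an affine bijection.

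Given a packing, let $\lambda$ be the identity on $U$, and assign the bins to the ladders. If the items preceding a piece in its bin have sum $o$, put $\lambda(w_j)=y+o+j$ and $\lambda(u_j)=(y+o+j)/2$, and send the primed points to the images of these under $s$. Put one of the further pairs on each class $[y+\beta]$. Then $\sigma$ becomes $s$, and $\varphi$ becomes a restriction of doubling.

Conversely, given $\lambda$, normalise it so that it fixes $0$ and $-1$. As $\sigma$ swaps these two points, it becomes $s$, and so $\lambda(h)=h$. As $\varphi(0)=0$ and $\varphi(h)=-1$, the map $\varphi$ becomes a restriction of doubling. By (II) and induction on the index, $\lambda$ is the identity on $U$. So the pieces are mapped into $L$, and by (I) each lies in a single ladder. A piece for $\ell$ occupies $2\ell$ classes, so the items in one ladder have sum at most $\beta$. Since the total is $n\beta$, this is a packing.
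\end{proof}

\subsection{Dihedral and quaternion groups}

\begin{proposition}\label{prop:dihedral}
Suppose that $G$ has a subgroup $S$ that is dihedral of order $2r^j$, with $r$ an odd prime and $r^{j-1}\ge t$, or that is a dihedral or generalised quaternion $2$-group of order at least $t$. Then $\Phi$ can be encoded over $G$.
\end{proposition}

\begin{proof}
We work inside a set of size $|S|$, which we add as a unary relation.

For $|S|=2r^j$ we reduce from positive not-all-equal 3SAT. For each clause add a unary relation, its \emph{block}, with $2r$ points. These are one point for each of the three occurrences of variables, one spare point, and $r-2$ pairs, each of which is also a unary relation. For each variable add a new point, and a two-element unary relation joining it to each of its occurrences.

Every group of twice odd order has a subgroup of index two. Its two cosets form a $2$-colouring that splits every coset of even size evenly. Given a heap polymorphism, all occurrences of a variable therefore have the same colour, and the three occurrences in a block do not. This gives a not-all-equal assignment. Conversely, such an assignment gives a colouring that splits all blocks and two-element relations evenly. In $S$, a rotation and a reflection always form a coset. So does the union of a $C_r$-coset of rotations and a $C_r$-coset of reflections. Since $r^{j-1}\ge t$, there is room to label the two colours by rotations and reflections accordingly.

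Now let $S$ be a dihedral $2$-group. Split the set into two halves $X_1,X_2$, both of them unary relations. Split $X_1$ into halves $R,R'$, pin $R$ as a cyclic group, and add all sets $\{x,x'\}$ with $x\in R$ and $x'\in R'$. These relations say precisely that $X_1$ is a dihedral group with rotation subgroup $R$, once the identity is chosen in $R$. Then $X_2$ is a coset of the same group. On $X_2$ we use the reduction of Bodirsky and Wei\ss~\cite[Section~7]{BW}: we draw the given graph there, with its edges as unary relations. The two-element cosets of this dihedral group form a complete bipartite graph together with a perfect matching inside each side. Both sides are larger than the given graph. Hence the graph embeds if and only if it can be made bipartite by deleting a matching.

If $S$ is generalised quaternion, its quotient by the centre is dihedral. Take the structure for this quotient, double every point, replace every relation by its full preimage, and add the equivalence relation of the doubling. Solutions lift to $S$, and heap polymorphisms descend to the quotient.
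\end{proof}

\subsection{Cyclic groups of prime power order}

\begin{proposition}\label{prop:cyclic}
If $G$ has a cyclic subgroup of order $M^3$, where $M\ge t$ is a prime power, then $\Phi$ can be encoded over $G$.
\end{proposition}

\begin{proof}
Let $U$ be the set of units of $\Z_M$. We first express bin packing by linear equations over $\Z_M$ in unknowns $\kappa_a$, $a\in U$, and the constant $\kappa_0=1$. Call a solution of the equations \emph{bijective} if $a\mapsto\kappa_a$ is a permutation of $U$.

Let $q=1$ if $M$ is prime, and otherwise let $q$ be the prime divisor of $M$. As $M/q\ge\sqrt t$, the numbers $1+qj$ with $0\le j\le n(\beta+1)$ are distinct units. Call those with $(\beta+1)\nmid j$ \emph{holes}. For every unit $a$ that is not a hole, take the equation $\kappa_a=a\kappa_0$. Divide the holes into lists of lengths $\ell_1,\ell_2,\dots$, and take the equation $\kappa_{a'}=\kappa_a+q\kappa_0$ for consecutive entries $a,a'$ of a list. A bijective solution must map each list into one of the $n$ runs of $\beta$ holes. So one exists if and only if the items can be packed.

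Our structure lives on $\Z_M^3$, with residues represented by $0,\dots,M-1$. Put $X_a=\{a\}\times\Z_M^2$ and $\tau(a,b,c)=(a,b,c+1)$. Put $\delta_a=1$ for $a\in U$ and $\delta_a=a$ otherwise. The relations are:
\begin{enumerate}
\item the equivalence relation with classes $X_a$;
\item the pinning of $X_0$ as $\Z_{M^2}$ via $(0,b,c)\mapsto b+Mc$;
\item the set of all tuples $(x,\tau^jx,y,\tau^jy)$;
\item the set $E$ of all pairs $((a,b,c),(a,b+\delta_a,c'))$;
\item for each equation $\sum_j e_j\kappa_{a_j}=0$, the set of all tuples $((a_j,b,c_j))_j$ with $\sum_je_jc_j=0$.
\end{enumerate}

Given a bijective solution, put $\lambda_a=\alpha_a=\kappa_a$ for $a\in U$, and $\lambda_a=a$, $\alpha_a=1$ otherwise. Label
\[ (a,b,c)\mapsto\lambda_a+M\alpha_ab+M^2c\in\Z_{M^3}. \]
This is a bijection, and the first three relations become cosets. Since $\alpha_a\delta_a=\lambda_a$, the relation $E$ becomes $\{(x,y)\mid y\equiv(1+M)x\bmod M^2\}$. Consider a relation of the fifth kind, and let $V=\{(M^2c_j)_j\mid\sum_j e_jc_j=0\}$. The relation becomes a translate of the union of the sets $b\,(M\alpha_{a_j})_j+V$ for $0\le b<M$. This union is a subgroup, because $M(M\alpha_{a_j})_j\in V$ by the equation.

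Conversely, suppose that there is a heap polymorphism, and choose $(0,0,0)$ as the identity $1$. Then $H=X_0\cong\Z_{M^2}$ is a normal subgroup with cosets $X_a$. Put $z=\tau(1)$. Applying the heap to $(1,z,1,z)$, $(1,1,1,1)$ and $(1,1,y,y)$ shows that $\tau(y)=zy$. For $a\in U\cup\{0\}$ let $x_a=(a,0,0)$, and let $h_a\in H$ satisfy $h_ax_a=(a,1,0)$. Let $\kappa_a$ be the residue of $h_a$ modulo $M$. Then $h_a^M=z^{\kappa_a}$ and $\kappa_0=1$.

A relation of the fifth kind contains $(x_{a_j})_j$ and $(h_{a_j}x_{a_j})_j$. Being a coset, it contains $(h_{a_j}^Mx_{a_j})_j=((a_j,0,\kappa_{a_j}))_j$. So the $\kappa_a$ satisfy all the equations.

The relation $E$ is a subgroup that contains $(1,z)$ and $(h,h)$ for all $h\in H$. For $a\in U$ it contains $(x_a,h_ax_a)$, and hence $(x,h_ax)$ for all $x\in X_a$. So $h_a$ increases the coordinate $b$ by one on all of $X_a$. It therefore has order $M$ modulo $\langle z\rangle$, that is, $\kappa_a\in U$. If $\kappa_a=\kappa_{a'}$ with $a,a'\in U$, then $(x_{a'},h_ax_{a'})\in E$, and so $(x,x)\in E$ for $x=x_a^{-1}x_{a'}$. But $(x,x)\in E$ only for $x\in X_0$. Thus $a=a'$, and the solution is bijective.
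\end{proof}

\section{Finding a Suitable Subgroup}\label{sec:groups}

We need three classical facts~\cite[Chapters~5 and~7]{Gor}. A maximal abelian normal subgroup of an $r$-group is its own centraliser. An $r$-group all of whose abelian normal subgroups are cyclic is itself cyclic, or is a dihedral, semidihedral or generalised quaternion $2$-group. Finally, a Sylow subgroup that is central in its normaliser has a normal complement (Burnside). In this section, \emph{bounded} means bounded by an absolute constant.

\begin{lemma}\label{lem:groups}
Let $t$ be sufficiently large, and let $G$ be a group with $|G|\ge t^{40}$ that is not exceptional and whose order is not twice a prime. Then $G$ has a subgroup, generated by a bounded number of elements, as in one of Propositions~\ref{prop:colour}--\ref{prop:cyclic}.
\end{lemma}

\begin{proof}
\emph{Suppose first that $G$ contains a carrier.} A carrier of type (b) has $|A|=r\ge t$ or has order at most $2t^2$, and in both cases we are done.

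For type (a), we may assume that $|C|$ is an odd prime or $4$. We may also assume that $|A|$ is prime or bounded, as follows. If a prime $r\ge7$ divides $|A|$, then $A$ has a characteristic subgroup of order $r$, or it contains the carrier $C_r\times C_r$. Otherwise $A$ contains a carrier $C_r^3\times C_r^2$ with $r\le5$, or its elements of order dividing $30^3$ form a characteristic subgroup of bounded order at least $7$.

If now $|A|\ge t$, Proposition~\ref{prop:prime} applies. If $|C|\ge t>|A|$, then $C$ acts trivially, and we exchange the roles of $A$ and $C$. Otherwise $|S|<t^2$, and Proposition~\ref{prop:colour} applies.

\emph{From now on, suppose that $G$ has no carrier and no subgroup as in Propositions~\ref{prop:dihedral} and~\ref{prop:cyclic}.} We derive a contradiction.

For $r\ge7$, all abelian $r$-subgroups are cyclic. For $r\le5$, non-cyclic abelian $r$-subgroups have bounded order, since $C_r^5$ and $C_r\times C_{r^5}$ contain carriers. By the facts above, the Sylow subgroups for $r\ge7$ are cyclic. Every other Sylow subgroup is cyclic, or of bounded order, or dihedral, semidihedral or generalised quaternion of order less than $2t$.

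Let $P$ be a cyclic Sylow subgroup and let $\Omega\le P$ have order at least $7$. Then
\begin{equation}\label{eq:norm}
|N_G(P)|\le|N_G(\Omega)|\le2|P|,
\end{equation}
since a Sylow subgroup of $N_G(\Omega)$ for another prime would form a carrier with $\Omega$ if its order were at least $3$.

Call a Sylow subgroup $P$ \emph{large} if $|P|\ge t^2$; it is then cyclic. We claim that a large $P$ has prime order and that $N_G(P)$ is dihedral of order $2|P|$.

Suppose that $N_G(P)$ is abelian. Then $P$ has a normal complement $K$. For every prime dividing $|K|$, the number of Sylow subgroups of $K$ is coprime to $|P|$, so $P$ normalises one of them, say $R$. The group $R$ has no characteristic cyclic subgroup of order at least $7$, since this would form a carrier with $P$. Hence $R$ has bounded order, and $|C_P(R)|\ge7$. As $C_P(R)\times R$ is not a carrier, $|R|\le2$. So $G=P$ or $G=C_2\times P$. If $G=P$, then $|G|=r^k$ with $k\ge3$, and Proposition~\ref{prop:cyclic} applies with $M=r^{\lfloor k/3\rfloor}\ge|G|^{1/5}$. If $G=C_2\times P$, then $|P|$ is not prime, so $G$ contains a carrier of type (b). Both cases are excluded.

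By~\eqref{eq:norm}, $N_G(P)$ is therefore dihedral of order $2r^j$ with $r$ odd. We have $r^{j-1}<t$ and $r^j\ge t^2$, so $j=1$. This proves the claim.

Next let $r\ge7$ divide $|G|$, and let $P$ be a Sylow $r$-subgroup. By~\eqref{eq:norm}, its subgroup of order $r$ lies in no other Sylow $r$-subgroup. So distinct Sylow $r$-subgroups intersect trivially, and the non-identity $r$-elements make up a fraction of at least $(1-1/|P|)/2\ge3/7$ of $G$. Hence at most two primes $r\ge7$ divide $|G|$. Let $s<t^{10}$ be the product of the orders of the Sylow subgroups that are not large, one for each prime. Then $|G|=sp$ or $|G|=spq$, where $p>q$ are the orders of the large Sylow subgroups.

If $|G|=sp$, or if $q\le s$, then $p>|G|/p$. The Sylow $p$-subgroup is then normal, and the claim gives $|G|=2p$, which is excluded. So $|G|=spq$ with $q>s$. By the claim, the number of elements whose order is neither $p$ nor $q$ is
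\[ |G|/(2p)+|G|/(2q)<|G|/q. \]
Also by the claim, $G$ has an involution, and the order of its centraliser is coprime to $pq$. This involution has at least $|G|/s>|G|/q$ conjugates, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $c$ so that $|\Phi|^c\ge t^{40}$. If $G\cong C_{2p}$, use Proposition~\ref{prop:prime}. Otherwise Lemma~\ref{lem:groups} applies. Its subgroup, together with $A$ and $C$ where needed, can be found in polynomial time by trying all generating tuples of bounded length. Then apply the corresponding proposition.
\end{proof}

\section{The Exceptional Groups}\label{sec:easy}

We now prove Theorem~\ref{thm:easy}. Bounded domains can be handled by exhaustive search, so let $p\ge5$. Each algorithm assumes that there is a \emph{hidden} solution, produces polynomially many labellings, and tests them. To \emph{guess} means to try polynomially many possibilities. A branch is abandoned if it meets anything that is impossible in the presence of a solution, or if it exceeds its time bound.

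We may assume that every relation $R$ has arity at most $1+\log_2|R|$. Indeed, for a coset, adding a coordinate multiplies the size of a projection by an integer. So we can greedily find a set $I$ of at most $\log_2|R|$ coordinates on which the projection is injective. We then replace $R$ by its projections to the sets $I\cup\{j\}$. As a result, we can enumerate all sets of coordinates. In particular we can list all \emph{traces} of $R$. These are the relations obtained by fixing some coordinates to the values of a tuple of $R$ and projecting onto one or two of the others.

\subsection{Prime order}

Consider disjoint $p$-element sets, called \emph{lines}, and relations each contained in a product of lines. A \emph{chart} of a line is a bijection to $\F_p$. A family of charts is \emph{admissible} if it turns all the relations into affine subspaces. A \emph{circuit} of an affine subspace is a minimal set of coordinates onto which it does not project surjectively. Each circuit carries one equation with non-zero coefficients, and these equations define the subspace.

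Let $\cG$ be the groupoid generated by the traces that are bijections between lines, and let $\cG_Y$ be its group of permutations of a line $Y$. Call $Y$ \emph{rigid} if $\cG_Y$ contains a $p$-cycle.

\begin{lemma}\label{lem:lines}
Suppose that admissible charts exist.
\begin{enumerate}
\item Every line that occurs in a circuit of size at least three is rigid. The charts of a rigid line $Y$ that make $\cG_Y$ affine differ by affine maps.
\item A family of charts is admissible if and only if it makes all members of $\cG$ affine.
\item For each line $Y$ one can compute in polynomial time a list of charts that make $\cG_Y$ affine, with the following property. For every admissible chart of $Y$, the list contains a chart that represents each member of $\cG_Y$ by the same affine map. If $Y$ is rigid, it contains the admissible chart itself.
\end{enumerate}
\end{lemma}

\begin{proof}
In a circuit of size at least three, fix all but two coordinates, in two ways that differ in one value. The two resulting bijections differ by a non-trivial translation. Conversely, an affine $p$-cycle is a translation and so determines the chart up to an affine map. This proves (1). Circuits of size one impose no condition on the charts, and circuits of size two belong to $\cG$. So (2) follows from (1).

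For (3), if $Y$ is rigid we list all $p(p-1)$ charts from (1). Otherwise $\cG_Y$ is a group of affine maps without non-trivial translations, so it is cyclic. For each affine map with the same cycle type as a generator, list one chart that matches up the cycles.
\end{proof}

Choosing a listed chart for one line in each component of $\cG$ and transporting it along $\cG$ gives an admissible family. With the single line $B$, this proves Theorem~\ref{thm:easy} for $C_p$.

\subsection{Finding a partition}

Call a coordinate of a relation \emph{long} if its projection is $B$, and \emph{short} otherwise. Let $K$ be the group generated by the traces that are permutations of $B$. For our groups it has polynomial size, since it consists of affine maps.

\begin{lemma}\label{lem:traces}
If $\fB$ has a solution over $G$, then one of the following holds.
\begin{itemize}
\item[(i)] For some long coordinate and some set of fixed coordinates, the unary traces are the cosets of a proper non-trivial normal subgroup.
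\item[(ii)] $G$ is abelian and $K$ contains all translations.
\item[(iii)] Every relation is a product of a relation with only short coordinates and of relations $\{(x,k_1x,\dots,k_sx)\mid x\in B\}$ with $s\ge0$ and $k_j\in K$.
\end{itemize}
\end{lemma}

\begin{proof}
The unary traces at a long coordinate, for a given set of fixed coordinates, are always the cosets of a normal subgroup. Suppose that (i) fails, so that they are singletons or equal to $B$. If a long coordinate $i$ is not a function of the others, it splits off as a factor $B$. Otherwise let $F$ be a minimal set of other coordinates that determines it. If $|F|=1$, the dependence is a member of $K$; we delete $i$ and continue.

If $F$ contains distinct coordinates $j,l$, fix $F\setminus\{j,l\}$. By minimality the trace on $(j,i)$ is $B^2$. Fixing $l$ as well partitions it into the cosets of a normal subgroup of $G^2$, and each of these is the graph of a permutation. The graph of an automorphism is normal only if $G$ is abelian, and its cosets differ by arbitrary translations. So (ii) holds.
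\end{proof}

Call a partition of $B$ \emph{visible} if it is a family of traces as in (i), or consists of a unary trace and its complement, or consists of the cycles of a member of $K$ with all fixed points merged into one class. Visible partitions can be guessed.

\subsection{Order $2p$}

Both groups of order $2p$ give heaps on $\F_p\times\F_2$ of the form
\[ m((x,a),(y,b),(z,c))=\big(x+\chi(a+b)(z-y),\ a+b+c\big), \]
with $\chi=1$ for $C_{2p}$ and $\chi(a)=(-1)^a$ for $D_{2p}$. The two sets $\F_p\times\{a\}$ are the \emph{rows}, and the $p$ sets $\{x\}\times\F_2$ are the \emph{columns}. The non-empty intersections of a coset $R$ with products of rows are its \emph{fibres}. They are translates of one subspace $U$ over $\F_p$. We give three procedures.

\paragraph{Known columns, cyclic group.}
Label the set of columns by $\F_p$ using the algorithm for $C_p$. It remains to find the second component $\varepsilon\colon B\to\F_2$. For a relation $R$, fix $r\in R$. Let $W$ be the set of vectors that record where $x$ differs from $r$, for the tuples $x\in R$ lying in the same columns as $r$. In the hidden solution $R$ is a product of affine subspaces over $\F_p$ and $\F_2$, and $W$ is the direction of the second factor. So $\varepsilon$ gives a solution if and only if it is injective on each column and $\varepsilon(x)-\varepsilon(r)\in W$ for all relations $R$ and all $x\in R$. This is a linear system over $\F_2$.

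\paragraph{Known rows.}
Apply Lemma~\ref{lem:lines} to the two rows and all fibres. Guess charts that represent every member of $\cG$ by the same affine map as the hidden charts do, and that equal the hidden charts on rigid rows. If the rows are connected in $\cG$, this includes guessing the affine map for one connecting bijection. If both rows are rigid, we have found the hidden solution.

If the hidden group is dihedral, we always find a solution. Our labelling differs from the hidden one by a permutation $\pi$ that commutes with $\cG$ and fixes rigid rows pointwise. So $\pi$ preserves the equation of every circuit of size at least two. At the remaining coordinates, $R$ takes at most one value in each row. In $D_{2p}$ every such set is a coset, and $\pi$ is affine on it. Hence $\pi(R)$ is a coset.

\paragraph{Invisible rows, dihedral group.}
Here Lemma~\ref{lem:traces}(iii) holds, and short coordinates take at most two values. The affine permutations are $(x,a)\mapsto(ux+v_a,a+\delta)$. One of order $p$ would make the rows visible, so $p\nmid|K|$. Let $K_0$ be the kernel of the homomorphism $\delta\colon K\to\F_2$. Then $K_0$ is cyclic. If it is non-trivial, it fixes one point in each row, and all other points have trivial stabiliser in $K$. If it is trivial, $K$ acts freely.

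Guess $\delta$. Find a colouring $\varepsilon\colon B\to\F_2$ that satisfies $\varepsilon(kx)=\varepsilon(x)+\delta(k)$ for $k\in K$, is injective on each two-element projection, and uses each colour $p$ times. The first two conditions determine $\varepsilon$ up to a flip on each connected component. The third is then a subset-sum problem in unary.

Some permutation that commutes with $K$ maps the colour classes to the hidden rows. If $\delta\ne0$, we find it inside each orbit, by mapping a point of colour $0$ to a point of row $0$; the two have the same stabiliser. If $\delta=0$ and $K\neq1$, then $p\equiv1\pmod{|K|}$, so each colour class contains one fixed point and $(p-1)/|K|$ regular orbits. The case $K=1$ is clear. By (iii), this permutation gives a solution whose rows are the colour classes. Now use the procedure for known rows.

\medskip
This proves Theorem~\ref{thm:easy} for $D_{2p}$. For the metaproblem on $2p$ elements, it remains to consider a hidden cyclic solution for which the dihedral heap in the same coordinates is not a polymorphism. Then (iii) fails, since under (iii) the dihedral heap preserves all relations. So the rows or the columns are visible.

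Moreover, for some relation the sign changes given by $W$ do not preserve $U$. So some $w\in W$ is non-constant on a circuit $J$ of $U$, and a coordinate $i\in J$ with $w_i=1$ is long. If $|J|=2$, fixing the other coordinate of $J$ makes the columns visible at $i$. If $|J|\ge3$, both rows are rigid. In every case one of the first two procedures succeeds.

Together with Appendix~\ref{app:square}, this completes the proof of Theorem~\ref{thm:easy}.

\section{Conclusion and Open Problems}\label{sec:open}

We have shown that recognising $G$-coset structures is hard for all large groups $G$ other than $C_p$, $C_{p^2}$ and $D_{2p}$, and that it is in \PT{} for these three families. For classes $\cK$ with membership decidable in polynomial time, Corollary~\ref{cor:classes} leaves out only those whose non-easy members are infinite in number but too sparse, or too hard to construct, for a polynomial-time reduction. We ask the following questions.
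\begin{itemize}
\item Our reductions use relations of arity four, whereas those of~\cite{BW} are unary. Which groups remain hard when only unary relations are allowed?
\item The promise metaproblem with an abelian heap as the promise is in \PT{} when the weaker condition is a Maltsev polymorphism~\cite{BW}, and \NP-hard when it is a heap. For which conditions between these two is it in \PT?
\end{itemize}

\appendix
\section{Proof of Theorem~\ref{thm:easy} for $C_{p^2}$}\label{app:square}

We keep the conventions of Section~\ref{sec:easy}. Identify $B$ with $\Z_{p^2}$ through the hidden solution, which we may translate at will. The \emph{rows} are the residue classes modulo $p$, and $Q$ is the set of rows. Write each element as $\omega(q)+py$ with $q,y\in\F_p$, where $\omega(q)=q^p\bmod p^2$ is multiplicative. A labelling that respects the rows is then the same as a chart $q$ of $Q$ together with a chart $y$ of every row. These $p+1$ sets will be our lines.

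\paragraph{Step 1: the rows.}
If the rows are visible, guess them. Otherwise Lemma~\ref{lem:traces}(iii) holds. Also $p\nmid|K|$, because an affine map of order $p$ has the form $x\mapsto x+p(\eta x+b)$ and makes the rows visible. So $K$ is cyclic of order dividing $p-1$. If it is non-trivial, it fixes one point and acts freely on the others.

We know those rows that are projections of relations, and their images under $K$. Extend them to any partition into $p$-element sets in which one class is $K$-invariant and the others are permuted freely by $K$. Some permutation that commutes with $K$ and fixes the known rows pointwise maps this partition to the hidden one. By (iii), our classes are therefore the rows of a solution, which we now take as the hidden one.

\paragraph{Step 2: equations.}
For a tuple $x$ of a relation $R$, let $\bar x$ arise by replacing the entry at every long coordinate $i$ by its row $q_i$. This gives a relation $\bar R$ on lines. The fibres of $R\to\bar R$ are translates of $pU$, for a subspace $U$ over $\F_p$ indexed by the long coordinates. Each circuit $J$ of $U$ can be read off from a fibre, and it gives an equation
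\begin{equation}\label{eq:deep}
\sum_{i\in J}c_ix_i=f(\bar x)\qquad(x\in R),
\end{equation}
where the $c_i$ are units and $f\colon\bar R\to\Z_{p^2}$ is affine. The values of $f$ lie in a single row, because $\bar R$ has exponent dividing $p$. We have $|J|\ge2$, since $p$ times a difference of two tuples lies in $pU$.

The relation $R$ is defined by $\bar R$ and these equations. By counting, another labelling that respects the rows is also a solution if it makes every $\bar R$ affine and satisfies equations~\eqref{eq:deep} with the same $c_i$ and some affine maps $f$.

Apply Lemma~\ref{lem:lines} to the following relations on lines. Take all $\bar R$. Moreover, for each circuit $J$ and each choice of rows for $J$ that occurs in $R$, restrict the coordinates in $J$ to these rows and replace the other long coordinates by their rows. If $|J|\ge3$, or if $f$ is not a function of $(q_i)_{i\in J}$, then $J$ extends to a circuit of size at least three in each of these restrictions. In that case all rows are rigid.

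\paragraph{Step 3: some row is not rigid.}
Then the projection of $R$ to each circuit $J$ is the graph of a permutation of $B$. Let $K'$ be the group generated by these permutations. Their restrictions to rows belong to $\cG$, so $K'$ contains no non-trivial translation. Hence $K'$ is cyclic, with a generator $k(x)=ux+v$.

This generator has a fixed point. That is clear if $u\not\equiv1\pmod p$ or if $k$ is the identity. Otherwise $u\neq1$ and $k^p(x)=x+pv$, so $p\mid v$ and $(1-u)x=v$ is solvable. We may thus assume that $k(x)=ux$.

Guess $u$ and the row $Y_0$ of $0$. By Lemma~\ref{lem:lines}, we can guess admissible charts in which $Y_0$ has the label $0$ and $k$ acts on both $Q$ and $Y_0$ as multiplication by $u$. Only two components of $\cG$ require a guess. Let $d$ be the order of $u$ modulo $p$. In each $k$-orbit of rows other than $Y_0$, choose one row. On it, $k^d$ acts as a translation, which is non-trivial exactly if $u^d\neq1$. Rescale the chart of this row so that $k^d$ becomes multiplication by $u^d$. Label the other rows of the orbit so that $k$ becomes multiplication by $u$.

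We have changed the charts only by affine maps, so every $\bar R$ is still affine. All members of $K'$ are now affine too. Hence the labelling is a solution.

\paragraph{Step 4: all rows are rigid, and the chart of $Q$ is given.}
We can compute the ratios $c_i/c_j$ modulo $p$. Inside a fibre, fixing $J\setminus\{i,j\}$ gives a bijection of slope $-c_i/c_j$ from the row $q_i$ to the row $q_j$. If $q_i=q_j$ for some tuple, this slope does not depend on the chart. Otherwise $q_j-q_i$ is a non-zero constant. Composing $p$ such bijections then gives a permutation of a row with slope $(-c_i/c_j)^p=-c_i/c_j$. Any lifts of the $c_i$ to $\Z_{p^2}$ will do, since a change of lifts only adds an affine function to $f$.

The chart of each row $q$ is known up to a scale $s_q\ne0$ and a shift $o_q$. The condition that $\sum_{i\in J}c_ix_i$ is an affine function of $\bar x$ is a system of linear equations over $\F_p$ in the $s_q$ and $o_q$. Guess one $s_q$. The other $p-1$ conditions $s_q\ne0$ can be met if and only if none of these unknowns vanishes on the whole solution space, because $p-1$ proper affine subspaces cannot cover an affine space over $\F_p$. Fixing the unknowns one at a time, we find a solution whenever the given chart of $Q$ extends to one.

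\paragraph{Step 5: all rows are rigid; choosing the chart of $Q$.}
If $Q$ is rigid, guess its hidden chart. Otherwise we may assume that $\Gamma=\cG_Q$ acts by multiplications, so that $\Gamma\le\F_p^*$. By Lemma~\ref{lem:lines}, guess a chart $\pi(q)$, where $\pi$ is a permutation of $\F_p$ that commutes with $\Gamma$. We show that either this chart extends to a solution, or the hidden chart can be guessed after all.

As $Q$ is not rigid, $\bar R$ is a product of a relation on the short coordinates and of \emph{classes} $C$ of long coordinates. In a class, $q_i=w_iq_C$ with $w_i\in\Gamma$ and a free parameter $q_C$. Reducing~\eqref{eq:deep} modulo $p$ gives $\sum_{i\in J\cap C}c_iw_i=0$. Since $\omega$ is multiplicative, \eqref{eq:deep} is therefore equivalent to an equation
\begin{equation}\label{eq:flat}
\sum_{i\in J}c_iy_i=\sum_C\eta_Cq_C+g
\end{equation}
over $\F_p$, where $g$ is an affine function of the short coordinates. If $C$ is disjoint from $J$, then $\eta_C=0$; otherwise $Q$ would occur in a circuit of size at least three in Step~2.

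Let $D\le\Gamma$ be generated by the ratios $w_i/w_j$ for $i,j$ in a common circuit and class. By the method of Step~4, compute charts $y'=s_qy+o_q$ of the rows for which every sum $\sum_{i\in J}c_iy'_i$ is constant on fibres. This forces $s_{q_i}=s_{q_j}$ for $i,j\in J$, so $s$ is constant on $D$-orbits.

Choose a circuit $J$, a class $C$ that meets it, and values for the coordinates outside $C$ taken from a tuple of $R$. Normalise $q=q_C$ so that $w_i\in D$ for $i\in J\cap C$. The equations of the circuits disjoint from $C$ do not involve $q$, so the chosen values extend to tuples with any prescribed $q$. On these tuples, \eqref{eq:flat} reads $\sum_{i\in J\cap C}c_iy_i=\eta q+b$, with $\eta=\eta_C$ and a constant $b$. We can thus compute the function
\[ e(q)=\sum_{i\in J\cap C}c_iy_i'=s_q(\eta q+b)+\sum_{i\in J\cap C}c_io_{w_iq} \]
on $Q$. Do this for all choices. Let $\mathcal E$ be the space of those linear combinations of the functions $q\mapsto e(wq)$, $w\in D$, in which the terms $o_{wq}$ cancel formally. We can compute $\mathcal E$, since the $c_i$ and $w_i$ are known. It has the form $\{s\cdot h\mid h\in W\}$ for a $D$-invariant space $W$ of affine functions of $q$. If $\dim W=2$, the hidden chart of $Q$ is a quotient of two members of $\mathcal E$, and we guess it.

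So let $\dim W\le1$. We claim that, after adding a constant to all $y$, every function $\eta q+b$ above lies in $W$. Put $\sigma=\sum_{i\in J\cap C}c_i$. If $D=1$, then $\sigma=0$ and $e\in\mathcal E$, so the claim holds. If $D\ne1$, then
\[ \sum_{w\in D}w^{-1}e(wq)=|D|s_q\eta q,\qquad \sum_{w\in D}e(wq)=|D|s_qb+\sigma\sum_{w\in D}o_{wq}. \]
In the first sum the $o$-terms cancel formally, because $\sum_{i\in J\cap C}c_iw_i=0$. So $\eta q\in W$. If $1\in W$, the claim follows. If $1\notin W$, the second sum shows that every linear relation among the numbers $\sigma$, over all choices, also holds among the numbers $b$. Then $b=a\sigma$ for a common constant $a$, and replacing $y$ by $y-a$ makes every $b$ zero. This proves the claim.

If $W$ consists of constants, then all $\eta_C$ vanish, and the relabelling $(q,y)\mapsto(\pi(q),y)$ preserves~\eqref{eq:flat}.

Otherwise $W$ is spanned by $q-q_0$, where $q_0$ is fixed by $D$. Then $b=-\eta q_0$ does not depend on the values outside $C$. This forces $J\subseteq C$, since the sum over a non-empty proper subset of a circuit is not constant on a fibre. So~\eqref{eq:flat} reads $\sum_{i\in J}c_iy_i=\eta(q-q_0)$. Relabel by $(q,y)\mapsto(\pi(q),\rho_qy)$, where
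\[ \rho_q=\frac{\pi(q)-\pi(q_0)}{q-q_0}\quad\text{for }q\ne q_0,\qquad \rho_{q_0}=1. \]
The function $\rho$ is constant on $D$-orbits, because $q_0=\pi(q_0)=0$ if $D\ne1$. In the new labels, the equation becomes $\sum_{i\in J}c_iy_i=\eta(q-\pi(q_0))$, which is again of the form~\eqref{eq:flat}.

In both cases every $\bar R$ remains affine, since $\pi$ commutes with $\Gamma$. By Step~2, the new labelling is a solution. So the chart $\pi(q)$ extends to a solution, and Step~4 finds one.\qed

\end{document}
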